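# The scaling limit of the supercritical random series–parallel graph via cut-off distributional equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random series–parallel graph of Hambly and Jordan grows from one edge by repeatedly replacing every edge with two edges, placed in series with probability $p$ and in parallel otherwise. For $p>1/2$, the effective resistance and the distance between its ends grow exponentially. We show that there is no subexponential correction: divided by $\lambda^n$ for a suitable $\lambda$, each converges almost surely to a positive random variable. Up to a constant factor, the limit is the same for all non-trivial i.i.d. edge weights of finite mean.

The limit law solves a nonlinear distributional equation. We construct it by the cut-off process of Khristoforov, Kleptsyn and Triestino, and then linearize the recursion around it. We deduce scaling limits for the graph and its random walk, and express the Hausdorff and spectral dimensions in terms of $\lambda$.

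## 1. Presentation

### 1.1 Introduction

Resistances add in series, and conductances add in parallel. The random series–parallel graph [HJ] is the simplest network in which these two rules compete at random on every scale. Let $R_n$ and $D_n$ be the effective resistance and the graph distance between its ends after $n$ generations. Both undergo a phase transition when the probability $p$ of a series step crosses $1/2$.

For $p>1/2$, the results of [CDDS, DHLZ] describe $R_n$ and $D_n$ on the exponential scale, that is, up to factors $e^{o(n)}$. This leaves open whether a correction term is present and whether the normalized quantities converge. If parallel steps contributed nothing, we would have a Galton–Watson process, and the Kesten–Stigum theorem would answer both questions. But they make the recursion nonlinear, raise the growth rate to an unknown value, and destroy the martingale.

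We settle these questions for every $p\in(1/2,1)$. Our starting point is the method by which Khristoforov, Kleptsyn and Triestino [KKT] found stationary random metrics on hierarchical graphs without knowing their normalizing constant.

### 1.2 Networks defined by random substitutions

Fix $p\in(1/2,1)$ and put $q=1-p$. Label the finite binary words independently, *series* with probability $p$ and *parallel* with probability $q$. The graph $\Gamma_0$ is a single edge, oriented from $I$ to $O$. The edges of $\Gamma_n$ are the words of length $n$. To obtain $\Gamma_{n+1}$, replace each edge $u$, according to its label, either by $u0$ followed by $u1$ or by two parallel edges $u0,u1$. The vertex sets $V_n$ increase, and we write $V_\infty=\bigcup_nV_n$.

We treat two cases together:

- **(R)** effective resistance, where $x\|y=xy/(x+y)$ and $0\|0=0$;
- **(D)** distance, where $x\|y=\min(x,y)$.

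In both cases $\frac12\min(x,y)\le x\|y\le\min(x,y)$. Let $f_u(x,y)$ be $x+y$ or $x\|y$ according to the label of $u$, and let $f=f_\varnothing$. Given weights $y_u\ge0$ on the edges of $\Gamma_n$, let $F_n(y)$ be the resistance, or the distance, between $I$ and $O$. Then
$$F_{n+1}=f(F_n^0,F_n^1).\tag{1.1}$$
Here and below, a superscript $u$ denotes the same object built from the subtree rooted at $u$. All constants may depend on $p$ and on the case.

### 1.3 The renormalization operator

For a law $\mu$ on $[0,\infty)$ and $\lambda>0$, let $\Phi_\lambda[\mu]$ be the law of $f(X_0,X_1)/\lambda$, where $X_0,X_1$ have law $\mu$ and $X_0,X_1,f$ are independent. By (1.1), $\Phi_\lambda^n[\mu]$ is the law of $\lambda^{-n}F_n$ with i.i.d. weights of law $\mu$. We call $\mu$ *non-trivial* if $\mu\neq\mathrm{Dirac}_0$.

### 1.4 The main result

**Theorem 1.** *In each of the cases (R) and (D), there are a constant $\lambda_{cr}\in(2p,1+p]$ and a random variable $W$, determined by the labels, with the following properties.*

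1. *$W>0$ almost surely, $\mathbf EW=1$, all positive moments of $W$ are finite, and its law has support $[0,\infty)$.*
2. *Let $(Y_u)$ be i.i.d. weights, independent of the labels, with a non-trivial law $\nu$ of finite mean. There is a constant $c(\nu)\in(0,\infty)$ such that*
$$\lambda_{cr}^{-n}F_n\big((Y_u)_{|u|=n}\big)\longrightarrow c(\nu)\,W\qquad\text{almost surely and in }L^1.$$
3. *For unit weights, that is, for $R_n$ and $D_n$, the convergence holds in $L^k$ for every $k<\infty$.*

*Remark 1.* Exchanging the two labels turns $R_n$ into $1/R_n$. Hence for $0<p<1/2$, the sequence $\lambda_{cr}(1-p)^nR_n$ has an almost sure limit in $(0,\infty)$. The resistance is thus covered at every non-critical parameter.

### 1.5 Geometric properties of the limit space

Give all edges unit weight. Let $d_n$ be $\lambda_{cr}^{-n}$ times the resistance metric, or the graph metric, on $V_n$. Let $\mathfrak m_n(x)=2^{-n-1}\deg(x)$.

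**Theorem 2.** *Almost surely, $(V_n,d_n,\mathfrak m_n,I)$ converges in the pointed Gromov–Hausdorff–Prokhorov topology to a compact space $(\mathcal X,d,\mathfrak m,I)$ of Hausdorff dimension $\log2/\log\lambda_{cr}$.*

Let $S^n$ be the simple random walk on $\Gamma_n$, started at $I$ and jumping at rate one.

**Theorem 3.** *In case (R), the following hold almost surely.*

1. *The metric $d$ comes from a resistance form $\mathcal E$. After an isometric embedding of the spaces into a common one, $(S^n_{2(2\lambda_{cr})^nt})_{t\ge0}$ converges in law to the Markov process associated with $\mathcal E$ and $\mathfrak m$, started at $I$.*
2. *The number $N(t)$ of eigenvalues of $\mathcal E$ on $L^2(\mathfrak m)$ not exceeding $t$ satisfies $N(t)\asymp t^{d_s/2}$ as $t\to\infty$, where $d_s=2\log2/\log(2\lambda_{cr})$.*

## 2. Strategy of the proof

### 2.1 Reduction to a fixed point problem

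We find the limit law before proving that anything converges.

**Theorem 4.** *There are $\lambda_{cr}\in(2p,1+p]$ and a law $\bar\mu$ of mean one and finite variance such that $\Phi_{\lambda_{cr}}[\bar\mu]=\bar\mu$. This law has no atom at $0$, and its support is $[0,\infty)$.*

Uniqueness will follow from convergence.

**Theorem 5.** *If $\mu$ is non-trivial, has finite mean and satisfies $\Phi_\lambda[\mu]=\mu$, then $\lambda=\lambda_{cr}$ and $\mu$ is a dilation of $\bar\mu$.*

### 2.2 The cut-off method

After each renormalization step we connect a resistor $A$ in parallel with the whole network. The new recursion has a largest fixed point, which is non-trivial when $\lambda$ is small. The Key Lemma says that the set of such $\lambda$ is open, so the fixed point collapses at the threshold $\lambda_{cr}$. Letting $\lambda\uparrow\lambda_{cr}$ and $A\to\infty$ together, with the mean kept equal to one, gives Theorem 4.

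This scheme comes from [KKT], as does the device of adding an atom at zero in the Key Lemma. There the cut-off is $\min(\cdot,A)$, and strict inequalities come from a random factor of full support. Our model has no such factor, and the resistor supplies the strictness instead.

### 2.3 Linearization

Send through a weighted network the current, or the geodesic, that is optimal for the *stationary* weights. This gives a linear upper bound for $F_n$. We show that the associated linear operator has a bounded positive eigenfunction $h$, and that the mean of $\lambda_{cr}^{-n}F_n\,h(W)$ decreases with $n$. Its decrements measure how far the stationary current is from optimal. They are summable, and this forces almost sure convergence.

The upper bound is Thomson's principle. Weighting by a dual eigenfunction to get a monotone quantity is familiar from generalized relative entropy [MMP].

## 3. Open questions and overview

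### 3.1 Earlier work

The phase transition is due to Hambly and Jordan [HJ]. At $p=1/2$, Auffinger and Cable [AC] found the limit law of $n^{-1/2}\log D_n$. The scale $n^{1/3}$ for $\log R_n$, predicted in [ACDKM], was established by Chen, Duquesne and Shi [CDS] and by Morfe [M].

The closest results are those for $p>1/2$. Chen, Derrida, Duquesne and Shi [CDDS] showed that $\lim n^{-1}\log\mathbf ED_n$ is equivalent to $\sqrt{\zeta(2)(p-1/2)}$ as $p\downarrow1/2$. Ding, He, Liang and Zheng [DHLZ] study the logarithmic speeds of both $D_n$ and $R_n$, and their near-critical behaviour. By Theorem 1 these speeds equal $\log\lambda_{cr}$. To our knowledge, no limit law was known for any $p\in(1/2,1)$.

In [KKT] the recursions are of $(\min,+)$ type, and resistance is not considered. Randomly chosen building blocks are mentioned there in a remark, and convergence is left as a conjecture for blocks containing a bridge. Resistance and scaling limits for critical percolation clusters on hierarchical lattices, a related family of graphs, are studied in [HK, N1, N2].

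### 3.2 What remains

We obtain neither a formula for $\lambda_{cr}$ nor a rate of convergence. Is $\lambda_{cr}$ analytic in $p$? Does $W$ have a density? We also expect that the finite mean in Theorem 1 can be weakened to a finite moment of order $\log(2p)/\log\lambda_{cr}<1$, but we do not prove this.

## 4. Existence of a stationary law

### 4.1 Order and percolation

Write $\preccurlyeq$ for stochastic domination. The operator $\Phi_\lambda$ preserves this order, commutes with dilations, and is weakly continuous in $(\lambda,\mu)$. It acts on the mass at $0$ by the increasing map
$$\theta(z)=pz^2+q(2z-z^2)=z-(2p-1)z(1-z).\tag{4.1}$$
The iterates of $\theta$ tend to $0$ on $[0,1)$.

### 4.2 Cut-off process

Put $\sigma_A(y)=Ay/(A+y)$, and let $\Phi_{A,\lambda}[\mu]$ be the image of $\Phi_\lambda[\mu]$ under $\sigma_A$. The laws $\Phi_{A,\lambda}^n[\mathrm{Dirac}_A]$ decrease to a fixed point $\nu_{A,\lambda}$.

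By monotonicity, $\nu_{A,\lambda}$ dominates every law $\mu$ on $[0,A]$ such that $\mu\preccurlyeq\Phi^K_{A,\lambda}[\mu]$ for some $K\ge1$. It decreases with $\lambda$, and it is the dilation of $\nu_{1,\lambda}$ by $A$. By (4.1), it is either trivial or has no atom at $0$. Set
$$\Lambda=\{\lambda>0:\nu_{1,\lambda}\text{ is non-trivial}\},\qquad\lambda_{cr}=\sup\Lambda.$$

**Lemma 1.** *If a non-trivial, compactly supported law $\mu$ satisfies $\mu\preccurlyeq\Phi_{\lambda'}^K[\mu]$ for some $K\ge1$, then $(0,\lambda')\subset\Lambda$.*

*Proof.* Let $\lambda<\lambda'$. For large $A$, the inequality $\sigma_A(y/\lambda)\ge y/\lambda'$ holds on any given bounded interval. Hence, for large $A$, we get by induction $\Phi_{A,\lambda}^k[\mu]\succcurlyeq\Phi_{\lambda'}^k[\mu]$ for $k\le K$. It follows that $\nu_{A,\lambda}\succcurlyeq\mu$. ∎

**Lemma 2.** *We have $2p\le\lambda_{cr}\le1+p$.*

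*Proof.* If $\lambda\in\Lambda$ and $X$ has law $\nu_{1,\lambda}$, then $\lambda\mathbf EX\le(2p+q)\mathbf EX$. This is the upper bound.

Let $B_K$ be the set of words of length $K$ all of whose strict prefixes are labelled series. Then $F_K(y)\ge\sum_{u\in B_K}y_u$. The process $|B_K|$ is Galton–Watson, with bounded offspring of mean $2p>1$. So $|B_K|/(2p)^K$ has a positive limit with some probability $2\varepsilon>0$.

Let $\mu$ be the Bernoulli law of parameter $\varepsilon$, and let $\lambda'<2p$. By the law of large numbers, $\Phi_{\lambda'}^K[\mu]$ gives mass at least $\varepsilon$ to $[1,\infty)$ for large $K$. Lemma 1 applies. ∎

**Lemma 3 (Key Lemma).** *The threshold $\lambda_{cr}$ does not belong to $\Lambda$.*

We postpone its proof to §4.3.

*Proof of Theorem 4.* As $\lambda\uparrow\lambda_{cr}$, the laws $\nu_{1,\lambda}$ decrease to a fixed point of $\Phi_{1,\lambda_{cr}}$. This fixed point is trivial by the Key Lemma. Hence the number $A(\lambda)$ for which $\nu_{A(\lambda),\lambda}$ has mean one tends to infinity.

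Let $X$ have law $\nu_{A(\lambda),\lambda}$. Since $(x\|y)^2\le xy$,
$$\lambda^2\,\mathbf EX^2\le2p\,\mathbf EX^2+2p+q.$$
As $\lambda_{cr}^2>2p$, the second moments stay bounded. A subsequence therefore converges to a law $\bar\mu$ of mean one and finite variance. Since $\sigma_A$ tends to the identity locally uniformly, $\Phi_{\lambda_{cr}}[\bar\mu]=\bar\mu$.

By (4.1), $\bar\mu$ has no atom at $0$. Taking means, with $W_0,W_1$ independent of law $\bar\mu$, gives
$$\lambda_{cr}=2p+q\,\mathbf E[W_0\|W_1]>2p.$$

Finally, let $x>0$ belong to the support. Repeated parallel steps show that $0$ belongs to it. Then $k$ series steps show that it contains $mx/\lambda_{cr}^k$ for $0\le m\le2^k$. These points are dense in $[0,\infty)$, because $1<\lambda_{cr}<2$. ∎

### 4.3 Openness of $\Lambda$

*Proof of the Key Lemma.* Let $\lambda\in\Lambda$ with $\lambda>1$. We find a larger element of $\Lambda$. Write $\nu=\nu_{1,\lambda}$ and $\sigma=\sigma_1$. Let $U$ be the distribution function of $\nu$, let $S$ be its support, and let $s=\max S\in(0,1)$.

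**Stage 1: $S=[0,s]$.** The increasing map $\psi(y)=\sigma(y/\lambda)$ is $\lambda^{-1}$-Lipschitz. Stationarity gives $\psi(S+S)\subset S$ and $\psi(2s)=s$. Also $\psi(x\|x)\in S$ for $x\in S$, so $0\in S$.

Let $\ell$ be the largest length of a gap of $S$ in $[0,s]$. The set $S+S$ contains $S\cup(s+S)$, so its gaps in $[0,2s]$ have length at most $\ell$. Applying $\psi$ gives $\ell\le\ell/\lambda$, whence $\ell=0$.

**Stage 2: adding an atom at zero.** The law $\mu=(1-\delta)\nu+\delta\,\mathrm{Dirac}_0$ has distribution function $U+\delta(1-U)$. The law $\Phi_\lambda[\nu]$ has distribution function $U\circ\sigma$. Let $G$ be that of $\Phi_{\lambda(1+\eta)}[\mu]$. Splitting according to the number of inputs replaced by zero, we get
$$G(x)\le U(\sigma(y))+2\delta\big(q+pU(\lambda y)\big)+\delta^2,\qquad y=(1+\eta)x.\tag{4.2}$$
Moreover,
$$x-\sigma(y)\ge\frac{x(x-\eta)}{1+x}.\tag{4.3}$$

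We now choose the constants. Since $2q<1$ and $U(0)=0$, there is $\varepsilon\in(0,s)$ such that
$$\gamma:=1-U(\varepsilon)-2q-2pU(2\lambda\varepsilon)>0.$$
By Stage 1,
$$\kappa:=\inf_{\varepsilon\le x\le s}\big(U(x)-U(x-\varepsilon^2/4)\big)>0.$$
Take $\delta=\min(\kappa/3,\gamma/2)$, and then $\eta\in(0,\varepsilon/2]$ with $U(2\eta)\le\delta\gamma/2$.

For $x\in[\varepsilon,s]$, (4.3) gives $\sigma(y)\le x-\varepsilon^2/4$. So $G(x)\le U(x)-\kappa+3\delta\le U(x)$.

For $x\in[0,\varepsilon]$, we have $\sigma(y)\le x$ if $x\ge\eta$, and $\sigma(y)\le2\eta$ otherwise. Thus $U(\sigma(y))\le U(x)+\delta\gamma/2$, and (4.2) gives
$$G(x)\le U(x)+\delta\big(\gamma+2q+2pU(2\lambda\varepsilon)\big)\le U(x)+\delta(1-U(x)).$$

For $x\ge s$, the distribution function of $\mu$ equals $1$. We have shown that $\mu\preccurlyeq\Phi_{\lambda(1+\eta)}[\mu]$, and Lemma 1 completes the proof. ∎

From now on, $\lambda=\lambda_{cr}$.

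## 5. Linearizing the recursion

### 5.1 The tangent inequality

Define a slope $a(x,w)\in[0,1]$, depending on the label of the root. Put $a(x,w)=1$ if the label is series or if $x=0$. Otherwise put
$$a(x,w)=\frac{w^2}{(x+w)^2}\ \text{ in case (R)},\qquad a(x,w)=\mathbf 1_{x<w}+\tfrac12\mathbf 1_{x=w}\ \text{ in case (D)}.$$
This is non-increasing in $x$. For all non-negative arguments,
$$f(y_0,y_1)\le a(x_0,x_1)y_0+a(x_1,x_0)y_1,$$
with equality if the label is series or if $y=x$.

Let $\Delta(x;y)\ge0$ be the difference between the two sides for the parallel label. For $x_0,x_1>0$,
$$\begin{aligned}
\Delta(x;y)&=\frac{(x_1y_0-x_0y_1)^2}{(x_0+x_1)^2(y_0+y_1)}&&\text{in case (R)},\\
\Delta(x;y)&=(y_0-y_1)_+\quad\text{if }x_0<x_1&&\text{in case (D)}.
\end{aligned}\tag{5.1}$$
The first expression is read as $0$ when $y=0$. The case $x_1<x_0$ of the second is symmetric.

For a random variable $X\ge0$ independent of the label, set
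$$\mathcal L_Xg(x)=2\,\mathbf E\big[a(x,X)\,g(f(x,X))\big].$$
This operator preserves the class of bounded, non-negative, non-increasing functions on $[0,\infty)$, and
$$\mathcal L_Xg(0)=2q\,g(0)+2p\,\mathbf Eg(X).\tag{5.2}$$
Let $(X^i,Y^i)$, $i=0,1$, be independent copies of an integrable non-negative pair $(X,Y)$. Put $X'=f(X^0,X^1)$ and $Y'=f(Y^0,Y^1)$, with the same label. By symmetry,
$$\mathbf E[Y'g(X')]=\mathbf E[Y\,\mathcal L_Xg(X)]-q\,\mathbf E\big[\Delta(X^0,X^1;Y^0,Y^1)\,g(X^0\|X^1)\big].\tag{5.3}$$
The last term vanishes when $Y=X$.

### 5.2 A bound on the total slope

Let $\nu$ be non-trivial with finite variance. Let $X_j$ have law $\Phi_1^j[\nu]$ and mean $b_j$. Then
$$2p\,b_j\le b_{j+1}\le2b_j.\tag{5.4}$$

**Lemma 4.**

(a) *For each $\eta>0$ there is $\varepsilon>0$ such that $\mathbf P(X_j<\varepsilon b_j)\le\eta$ for all large $j$.*

(b) *For each $\varepsilon>0$ there is $c>0$ such that $\mathbf E[X_j;X_j\le\varepsilon b_j]\ge cb_j$ for all large $j$.*

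*Proof.* We have $\mathbf EX_{j+1}^2\le2p\,\mathbf EX_j^2+2b_j^2$. By (5.4), $\mathbf EX_j^2/b_j^2$ is therefore bounded. The Paley–Zygmund and Markov inequalities give $c_0,C_0>0$ such that, for all $j$,
$$\mathbf P(b_j/2\le X_j\le C_0b_j)\ge c_0.$$

Since $x+y\ge\max(x,y)$ and $x\|y\ge\frac12\min(x,y)$, we have $\mathbf P(X_{j+1}<t/2)\le\theta(\mathbf P(X_j<t))$. Hence
$$\mathbf P(X_{j+k}<4^{-k}b_{j+k}/2)\le\theta^k(1-c_0).$$
The right side tends to $0$ as $k\to\infty$, which proves (a).

For (b), fix $k$ with $C_0(2p)^{-k}\le\varepsilon$. Consider the event that the first $k$ levels are all parallel and that the $2^k$ inputs lie in $[b_j/2,C_0b_j]$. Its probability is at least $(qc_0)^{2^k}$. On this event, $4^{-k}b_{j+k}/2\le X_{j+k}\le\varepsilon b_{j+k}$. ∎

Fix $n$. Put $g_n=1$ and $g_j=\mathcal L_{X_j}g_{j+1}$ for $0\le j<n$.

**Proposition 1.** *There is a constant $C$, depending on $\nu$ but not on $n$, such that $g_0\le Cb_n$.*

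*Proof.* By (5.3), $\mathbf E[X_jg_j(X_j)]=b_n$ for every $j\le n$. Use Lemma 4(a) to choose $\varepsilon$ such that $2q+2\mathbf P(X_j<\varepsilon b_j)\le1$ for all large $j$. Since $g_{j+1}$ is non-increasing,
$$g_{j+1}(\varepsilon b_j)\;\mathbf E[X_{j+1};X_{j+1}\le\varepsilon b_j]\le b_n.$$
Lemma 4(b) and (5.4) then give $g_{j+1}(\varepsilon b_j)\le C_1b_n/b_j$ for large $j$. By (5.2), there is $j_0$, independent of $n$, such that for $j_0\le j<n$,
$$g_j(0)\le\big(2q+2\mathbf P(X_j<\varepsilon b_j)\big)g_{j+1}(0)+2g_{j+1}(\varepsilon b_j)\le g_{j+1}(0)+2C_1b_n/b_j.$$
For the remaining $j$, use $g_j(0)\le2g_{j+1}(0)$. The series $\sum1/b_j$ converges by (5.4), so summing gives $g_0(0)\le Cb_n$. ∎

**Corollary 1.** *For i.i.d. weights $Y$ with any non-trivial law of finite mean, $\mathbf EF_n(Y)\asymp\lambda^n$.*

*Proof.* Iterating (5.3) and applying Proposition 1 gives $\mathbf EF_n(Y')\le Cb_n\mathbf EY'$ for all integrable i.i.d. weights $Y'$. For the upper bound, take $\nu=\bar\mu$, so that $b_n=\lambda^n$, and $Y'=Y$. For the lower bound, take $\nu$ to be the law of $\min(Y,1)$, and $Y'$ of law $\bar\mu$. ∎

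### 5.3 The eigenfunction

Let $W$ have law $\bar\mu$, and define
$$\mathcal Lg(x)=\frac2\lambda\,\mathbf E\big[a(x,W)\,g(f(x,W)/\lambda)\big].$$

**Proposition 2.** *There is a bounded non-increasing function $h:[0,\infty)\to(0,\infty)$ with $\mathcal Lh=h$ and $\mathbf E[Wh(W)]=1$.*

*Proof.* For $\nu=\bar\mu$ we may take $X_j=\lambda^jW$, and a change of scale gives $g_0=\lambda^n\mathcal L^n1$. The functions $\mathcal L^n1$ are thus uniformly bounded, by Proposition 1. They are non-increasing, and (5.3) gives $\mathbf E[W\mathcal L^n1(W)]=1$.

By Helly's theorem, a subsequence of their Cesàro averages converges at every point to a function $h$. Dominated convergence gives both identities.

In particular, $h(x_0)>0$ for some $x_0>0$. We have $h(x)\ge\frac{2p}\lambda\mathbf Eh((x+W)/\lambda)$, and $0$ is in the support of $W$. So $h>0$ on $[0,\lambda x_0)$, and by iteration everywhere. ∎

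## 6. Convergence and uniqueness of the stationary law

By Kolmogorov's extension theorem, we can add to the labels an invariant recursive tree process $(W_u)$, in the sense of [AB]. This means that
$$W_u=f_u(W_{u0},W_{u1})/\lambda,$$
and that for each $n$ the variables $(W_u)_{|u|=n}$ are i.i.d. of law $\bar\mu$, independent of the labels of shorter words.

Take the weights $(Y_u)$ independent of all this. Write $W=W_\varnothing$ and $M_n=\lambda^{-n}F_n((Y_u)_{|u|=n})$. The processes $(M_n^i,W_i)_{n\ge0}$, $i=0,1$, are independent copies of $(M_n,W)_{n\ge0}$.

### 6.1 A decreasing quantity

Put $e_n=\mathbf E[M_nh(W)]$ and $\Delta_n=\Delta(W_0,W_1;M_n^0,M_n^1)$. By (5.3) and $\mathcal Lh=h$,
$$e_n-e_{n+1}=\frac q\lambda\,\mathbf E\big[\Delta_n\,h\big((W_0\|W_1)/\lambda\big)\big].$$
So $e_n$ decreases to a limit $c\ge0$. Summing over $n$ and using $h>0$, we obtain
$$\sum_n\Delta_n<\infty\quad\text{almost surely}.\tag{6.1}$$

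**Lemma 5.** *The sequence $(M_n)$ is uniformly integrable.*

*Proof.* Let $T_n(t)=\mathbf E[M_n;M_n>t]$. If $M_n^0+M_n^1>\lambda t$, then $M_n^0>t$ or $M_n^1>(\lambda-1)t$. Hence
$$\lambda T_{n+1}(t)\le2p\,T_n(t)+\mathbf EM_n\Big(2p\,\mathbf P(M_n>(\lambda-1)t)+q\,\mathbf P(M_n>t)\Big).$$
The last term is at most $C/t$, by Corollary 1 and Markov's inequality. Since $2p<\lambda$, we get $\sup_nT_n(t)\le T_0(t)+C'/t$. ∎

### 6.2 Identification of the limit

**Proposition 3.** *We have $c>0$, and $M_n\to cW$ in $L^1$.*

*Proof.* The pairs $(M_n,W)$ are tight. Let $\pi$ be a limit point of their laws. The function $\Delta$ is continuous on the open set where $x_0,x_1$ are positive and distinct. By (6.1), any two points $(y,w),(y',w')$ of the support of $\pi$ with $0<w<w'$ therefore satisfy
$$\Delta(w,w';y,y')=0.\tag{6.2}$$
We claim that $y/w$ is constant on the part of the support where $w>0$. In case (R), this follows from (5.1) and the fact that $W$ is not constant.

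In case (D), (6.2) says that $w<w'$ implies $y\le y'$. The image $\pi_k$ of $\pi$ under $k$ steps of the joint recursion is again a limit point, so it has the same property.

For each $1\le m\le2^k$, some labelling of the first $k$ levels gives distance $m$ with unit weights. For $m=1$, use only parallel labels. For $m\ge2$, put labellings giving $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ in series. Thus the support of $\pi_k$ contains $\lambda^{-k}m(y,w)$ whenever that of $\pi$ contains $(y,w)$.

Consequently, for any two support points of $\pi$ with $w,w'>0$ and any integers $m,m'\ge1$,
$$mw<m'w'\quad\Longrightarrow\quad my\le m'y'.$$
Letting $m/m'\uparrow w'/w$ gives $y/w\le y'/w'$. The claim follows by symmetry.

Along the chosen subsequence, then, $M_n-c'W\to0$ in probability for a constant $c'$. By Lemma 5 the convergence holds in $L^1$. Since $h$ is bounded, $e_n\to c'\mathbf E[Wh(W)]=c'$, so $c'=c$. Hence the whole sequence converges. Finally, $c=\lim\mathbf EM_n>0$ by Corollary 1. ∎

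**Proposition 4.** *Almost surely, $M_n\to cW$.*

*Proof.* By (6.1) and Fubini's theorem, almost every realization of the subtree at $0$ has the following property: $\Delta_n\to0$ for almost every realization of the subtree at $1$. Fix such a realization, with $W_0>0$.

Let $y\in[0,\infty]$ be the limit of $M_n^0$ along some subsequence. This subsequence does not depend on the subtree at $1$. By Proposition 3, we can thin it so that $M_n^1\to cW_1$ almost surely.

In case (R), (5.1) and $\Delta_n\to0$ force $y=cW_0$. In case (D), they give, almost surely, $y\le cW_1$ on $\{W_1>W_0\}$ and $y\ge cW_1$ on $\{W_1<W_0\}$. As $W_1$ has full support, again $y=cW_0$.

So $M_n^0\to cW_0$ almost surely, which is the claim. ∎

### 6.3 Moments and end of the proof

**Lemma 6.** *For unit weights, $M^*=\sup_nM_n$ has finite moments of all positive orders.*

*Proof.* By Proposition 4, $M^*<\infty$ almost surely. The bounded variables $H_n=\max_{j\le n}M_j$ satisfy
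$$H_{n+1}\le\max\big(1,\,f(H_n^0,H_n^1)/\lambda\big).$$
Using $x\|y\le t+x\mathbf 1_{y>t}$, we get
$$\mathbf EH_{n+1}\le1+t+\big(2p/\lambda+\mathbf P(M^*>t)\big)\mathbf EH_n.$$
For large $t$ the coefficient is less than one, so $\mathbf EM^*<\infty$.

For an integer $k\ge2$, expand $(x+y)^k$ and use $(x\|y)^k\le x^{k-1}y$. This gives $\mathbf EH_{n+1}^k\le2p\lambda^{-k}\mathbf EH_n^k+C_k$, where $C_k$ involves only moments of $M^*$ of order less than $k$. Induction on $k$ finishes the proof. ∎

*Proof of Theorems 1 and 5.* Part 2 of Theorem 1 is given by Propositions 3 and 4. For unit weights, $M_n$ depends only on the labels, and hence so does $W$. Parts 1 and 3 follow from Theorem 4, Lemma 6 and dominated convergence.

Now let $\Phi_{\lambda'}[\mu]=\mu$, with $\mu$ as in Theorem 5. For weights of law $\mu$, the law of $M_n$ is the dilation of $\mu$ by $(\lambda'/\lambda)^n$. It converges to the law of $c(\mu)W$. Hence $\lambda'=\lambda$, and $\mu$ is that law. ∎

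## 7. Studying the limit object

In this section all weights equal one. Put $Z_u=\lim_nM_n^u>0$. Let $V^u\subset V_\infty$ consist of the endpoints of $u$ and of all its descendants.

### 7.1 The metric space

*Proof of Theorem 2.*

**Convergence.** On $V_k$, for $n\ge k$, the metric $d_n$ is that of the network $\Gamma_k$ with weights $\lambda^{-k}M_{n-k}^u$. It converges to the metric of $\Gamma_k$ with weights $\lambda^{-k}Z_u$. These limits define a metric $d$ on $V_\infty$. Let $\mathcal X$ be the completion.

Set
$$\rho_k=\sum_{j\ge k}\lambda^{-j}\max_{|v|=j}(M^*)^v.$$
By Lemma 6 and the Borel–Cantelli lemma, $\rho_k\le\lambda^{-k+o(k)}$ almost surely. Also $\|\rho_0\|_r\le\sum_j\lambda^{-j}2^{j/r}\|M^*\|_r<\infty$ for large $r$.

Each edge shares an endpoint with each of its children. For $j\le n$, the endpoints of an edge $v$ of length $|v|=j$ are at $d_n$-distance at most $\lambda^{-j}(M^*)^v$; in case (R) this is Rayleigh's monotonicity. Follow the line of descent from an edge $u$ with $|u|=k\le n$. We find that every vertex of $V^u\cap V_n$ lies within $\rho_k$ of both endpoints of $u$, for $d_n$ and, in the limit, for $d$.

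Thus $\mathcal X$ is compact, its diameter has all positive moments, and
$$\sup_{V_n\times V_n}|d_n-d|\le4\rho_k+\sup_{V_k\times V_k}|d_n-d|.$$
The left side therefore tends to $0$.

For an infinite word $\omega$, the endpoints of its prefixes $\omega|_n$ converge to a point $x(\omega)\in\mathcal X$. Let $\mathfrak m$ be the law of $x(\omega)$ for uniform $\omega$. It has full support. A uniformly chosen endpoint of $\omega|_n$ has law $\mathfrak m_n$ and lies within $\rho_n$ of $x(\omega)$. This proves the convergence.

**Dimension.** The closures of the $2^k$ sets $V^u$ with $|u|=k$ cover $\mathcal X$, and have diameter at most $2\rho_k$. This gives the upper bound.

For the lower bound, take $\omega$ uniform. For even $k$, write $u=\omega|_k$, and let $E_k$ be the event that

- $\omega|_{k+2}=u10$;
- both $u$ and $u1$ are labelled series;
- $Z_{u0}\ge1$ and $Z_{u11}\ge1$.

Under the joint law of $\omega$ and the labels, these events are independent and have the same positive probability.

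On $E_k$, the edge $u10$ lies between $u0$ and $u11$. We claim that $V^{u10}$ is at distance at least $\frac12\lambda^{-k-2}$ from $V^v$, for every $v\ne u$ with $|v|=k$. In case (D), a path must cross $u0$ or $u11$. In case (R), take the potential equal to $1$ on $V^{u10}$, equal to $0$ on all these $V^v$ and at the endpoints of $u$, and harmonic elsewhere. Its energy is at most $\lambda^{k+1}/Z_{u0}+\lambda^{k+2}/Z_{u11}\le2\lambda^{k+2}$, which proves the claim.

So on $E_k$, the open ball of radius $\frac12\lambda^{-k-2}$ about $x(\omega)$ has mass at most $2^{-k}$. By the law of large numbers, the gaps between successive occurrences of $E_k$ are $o(k)$. The lower local dimension of $\mathfrak m$ is therefore at least $\log2/\log\lambda$ almost everywhere. The mass distribution principle completes the proof. ∎

### 7.2 The random walk and the spectrum

We use two known results.

- [K, §§2.2–2.3]. Suppose that network energies are given on increasing finite sets, each being the trace of the next. Their increasing limit is a resistance form on the union, inducing the same resistances. It extends by continuity to a resistance form on the completion.
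- [C, Theorem 1.2, compact case]. Suppose that compact resistance metric spaces with finite, fully supported measures converge, in the pointed Gromov–Hausdorff–Prokhorov topology, to a space of the same kind. Then they embed isometrically into one metric space so that the associated processes, started at the marked points, converge in law in the Skorokhod topology.

*Proof of Theorem 3.* Write $u^\pm$ for the endpoints of $u$, and set
$$\mathcal E_k(\varphi)=\sum_{|u|=k}\lambda^kZ_u^{-1}\big(\varphi(u^+)-\varphi(u^-)\big)^2.$$
Since $Z_u=f_u(Z_{u0},Z_{u1})/\lambda$, each $\mathcal E_k$ is the trace of $\mathcal E_{k+1}$. So $\mathcal E=\lim\mathcal E_k$ is a resistance form on $\mathcal X$, with metric $d$.

The process associated with $(V_n,d_n,\mathfrak m_n)$ has conductance $\lambda^n$ on each edge. It is the simple random walk jumping at rate $2^{n+1}\lambda^n$. Part 1 now follows from Theorem 2 and [C].

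For part 2 we use bracketing, as in [KL]. The inequality $|\varphi(x)-\varphi(y)|^2\le d(x,y)\mathcal E(\varphi)$ and the Arzelà–Ascoli theorem show that the spectrum is discrete.

Let $N_0$ be the counting function for the form restricted to functions vanishing at $I$ and $O$. Let $t_i$ be its eigenvalues and $\varphi_i$ its $L^2$-normalized eigenfunctions. Bessel's inequality for $\mathcal E$ gives $\sum_i\varphi_i(x)^2/t_i\le d(I,x)$. Integrating, we get $N_0(t)\le t\operatorname{diam}\mathcal X$, so $N_0(t)$ has finite variance. Fix $\tau$ with $\mathbf EN_0(\tau)>0$.

The functions vanishing on $V_k$ form a subspace of codimension $|V_k|\le2^k+1$. It splits orthogonally into $2^k$ independent copies of the space just considered, with energies multiplied by $\lambda^k$ and measures by $2^{-k}$. The min–max principle gives
$$0\le N\big((2\lambda)^k\tau\big)-\sum_{|u|=k}N_0^u(\tau)\le2^k+1.$$
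By Chebyshev's inequality and the Borel–Cantelli lemma, the sum is almost surely equivalent to $2^k\mathbf EN_0(\tau)$. Hence $N((2\lambda)^k\tau)\asymp2^k$, and monotonicity in $t$ gives part 2. ∎

## 8. A short summary: known and unknown results

| | $p<1/2$ | $p=1/2$ | $p>1/2$ |
|---|---|---|---|
| Distance | bounded [HJ] | logarithm of order $n^{1/2}$ [AC] | normalized a.s. limit (Theorem 1) |
| Resistance | normalized a.s. limit (Remark 1) | logarithm of order $n^{1/3}$ [CDS, M] | normalized a.s. limit (Theorem 1) |
| Limit space | not treated | not treated | Theorem 2 |
| Random walk and spectrum | not treated | not treated | Theorem 3 |

## References

[AB] D. Aldous, A. Bandyopadhyay, *A survey of max-type recursive distributional equations*, Ann. Appl. Probab. 15 (2005).

[AC] A. Auffinger, D. Cable, *Pemantle's min-plus binary tree*, arXiv:1709.07849.

[ACDKM] L. Addario-Berry, H. Cairns, L. Devroye, C. Kerriou, R. Mitchell, *Hipster random walks*, Probab. Theory Related Fields 178 (2020).

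[C] D. Croydon, *Scaling limits of stochastic processes associated with resistance forms*, Ann. Inst. Henri Poincaré Probab. Stat. 54 (2018).

[CDDS] X. Chen, B. Derrida, T. Duquesne, Z. Shi, *The distance on the slightly supercritical random series-parallel graph*, Adv. Appl. Probab.

[CDS] X. Chen, T. Duquesne, Z. Shi, *Hipster random walks, random series-parallel graphs and random homogeneous systems*, arXiv:2511.16880.

[DHLZ] R. Ding, Z. He, Y. Liang, Y. Zheng, *Distance and resistance on random series-parallel graphs: logarithmic speeds and near-critical asymptotics*, arXiv:2609.23802.

[HJ] B. Hambly, J. Jordan, *A random hierarchical lattice: the series-parallel graph and its properties*, Adv. Appl. Probab. 36 (2004).

[HK] B. Hambly, T. Kumagai, *Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice*, Comm. Math. Phys. 295 (2010).

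[K] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

[KKT] M. Khristoforov, V. Kleptsyn, M. Triestino, *Stationary random metrics on hierarchical graphs via $(\min,+)$-type recursive distributional equations*, Comm. Math. Phys. 345 (2016), arXiv:1310.6116.

[KL] J. Kigami, M. Lapidus, *Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals*, Comm. Math. Phys. 158 (1993).

[M] P. Morfe, *Analysis of a class of recursive distributional equations including the resistance of the series-parallel graph*, arXiv:2511.11036.

[MMP] P. Michel, S. Mischler, B. Perthame, *General relative entropy inequality: an illustration on growth models*, J. Math. Pures Appl. 84 (2005).

[N1] Z. Neroli, *Iterated Graph Systems (I): random walks and diffusion limits*, arXiv:2603.13798.

[N2] Z. Neroli, *Iterated Graph Systems (III): Alexander–Orbach conjecture on hierarchical lattices*, arXiv:2610.16875.
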